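\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\exend}{\hfill$\Diamond$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic pair interactions]{Generic Pair Interactions, Weak Mixing and Singular Continuous Diffraction}
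\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic summable pair interaction on $\ZZ^d$ has exactly one translation invariant ground state. We then prove that this state is weakly mixing, and that the diffraction of every ground state configuration is purely singular continuous apart from the central peak. For the Ising model without external field, the central peak is absent as well. Finally, we determine the role of decay: in the space of pair interactions that are summable against a weight $w$, these conclusions hold if and only if $\liminf w(n)/n=0$. For all other weights, generic ground states in dimension one are periodic.
\end{abstract}

\maketitle

\section*{Introduction}

This article is concerned with the order that two-body forces produce at zero temperature. Why matter of minimal energy should be ordered, and in what way, is known as the crystal problem, see \cite{Ra2}. Particular interactions can do many things. Pair interactions can force quasicrystals \cite{BB}, see also \cite{EKM}, and many-body interactions can force mixing ground states \cite{Ra3}. Ruelle \cite{Ru} asked whether there are `turbulent crystals', which have long range order of a kind that sharp diffraction peaks do not account for. Following Radin \cite{Ra1}, one therefore asks what happens for a \emph{generic} interaction, that is, on a dense $G_\delta$ set in a Banach space of interactions.

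We consider pair interactions on $\ZZ^d$, both for the Ising model without field and for lattice gases with finitely many species. Precise definitions are given in Section~\ref{sec:setting}. The energy of a state then depends only on its two-point function. By Mazur's theorem on the differentiability of convex functions, all ground states of a generic pair interaction have the same two-point function. However, this function does not determine the state. States that share it are called homometric, and no pair interaction can tell them apart. So, the first issue is the following.

\medskip
\textbf{Question 1 (Uniqueness).} Does a generic pair interaction have only one translation invariant ground state?
\medskip

Crystals and quasicrystals are recognized by the Bragg peaks in their diffraction. In dynamical terms, these peaks come from eigenvalues of the translation action.

\medskip
\textbf{Question 2 (Type of order).} Do the ground states of a generic pair interaction have Bragg peaks away from the origin, or at least non-trivial eigenvalues?
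\medskip

Genericity refers to a norm. We sum the couplings at distance $n$ against a non-decreasing weight $w(n)\geq 1$, so that $w=1$ gives all summable pair interactions.

\medskip
\textbf{Question 3 (Decay).} How does the type of order depend on $w$?
\medskip

The answers involve the condition
\begin{equation}\label{S}
\liminf_{n\to\infty}\frac{w(n)}{n}=0 \,. \tag{S}
\end{equation}

\textbf{Result 1} (Theorem~\ref{thm:main}). Under \eqref{S}, a generic pair interaction has a unique translation invariant ground state.

\medskip
\textbf{Result 2} (Theorems~\ref{thm:main} and~\ref{thm:diff}). Under \eqref{S}, generically, every non-zero translation is weakly mixing for this state. Apart from the central peak, the diffraction of every ground state configuration is continuous and is carried by a set of Hausdorff dimension zero.

\medskip
\textbf{Result 3} (Theorem~\ref{thm:sharp}). Condition \eqref{S} is necessary for Result 2 in every dimension. If it fails and $d=1$, all ground states are periodic for an open and dense set of pair interactions.

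\medskip
The closest earlier result is due to van Enter and Mi\k{e}kisz \cite{EM}. Using a theorem of Morris \cite{Mo}, they show that generic ground states are weakly mixing with singular spectrum when the energy per site is an arbitrary continuous function of the configuration. That setting involves interactions of arbitrarily many bodies, and in it every ergodic measure is the unique ground state of some interaction. For pair interactions this fails because of homometry. For summable interactions, generic long range order and non-periodicity go back to Radin and Mi\k{e}kisz \cite{Ra1,Mi,MR}. The rigidity and singularity statements below are obtained by their device of adding a weak bond of long range, and we do not regard that part as new. What is new, to our knowledge, is uniqueness and the absence of Bragg peaks and eigenvalues for pair interactions, together with the exact range of weights.

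It is known that weak, slowly decaying couplings can break an ordered phase into domains, see van Enter \cite{vE} and Biskup, Chayes and Kivelson \cite{BCK}. We use the same comparison of surface and volume energies. The one-dimensional part of Result 3 is an elementary counterpart, for pair interactions, of the theorems of Bousch \cite{Bo} and Contreras \cite{Co} on generic periodicity.

Let us describe the method. The two-point function measures how close a configuration is, in the mean, to its translates. By penalizing this distance, we first arrange that the ground states live on a finite set $P$ of homometric periodic configurations. These differ only in the phases of their Fourier--Bohr coefficients. The energy cannot see these phases, but a coupling of very long range sees the \emph{relative} phases of two distant domains. The main work is to show that such couplings can force a pseudo-random arrangement of domains. We first force domain walls to be present, and then use the displacements of the walls as labels that make the relative phases individually accessible. No element of $P$ is selected in this way. Instead, all the competing elements are made to occur in every ground state, with nearly equal frequencies. This gives uniqueness and weak mixing at once.

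Section~\ref{sec:setting} contains the setting and Section~\ref{sec:periods} the reduction to homometric periodic configurations. Section~\ref{sec:fields} is the core of the article and is purely finite. Its conclusion is transferred to the lattice in Section~\ref{sec:transfer}. Results 1 and 2 are proved in Section~\ref{sec:generic}, and Result 3 in Section~\ref{sec:sharp}.

\section{The setting: pair interactions, ground states and diffraction}\label{sec:setting}

In this section, we fix our notation and collect some standard facts.

The spin space $A\subset\RR^q$ is either $\{-1,1\}\subset\RR$ (the \emph{Ising case}) or the standard basis of $\RR^q$ with $q\ge2$ (the \emph{lattice gas case}). The group $\ZZ^d$, $d\geq1$, acts on $X=A^{\ZZ^d}$ by $(T_tx)(n)=x(n+t)$. We write $\be_1,\dots,\be_d$ for its standard basis and $|n|$ for the maximum norm. An \emph{invariant measure} is a translation invariant Borel probability measure. Sets of measures carry the weak topology.

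\begin{definition}[Pair interactions and ground states]
Let $w:\NN_0\to[1,\infty)$ be non-decreasing. We denote by $\cB_w$ the Banach space of maps $J:\ZZ^d\to\RR^{q\times q}$ with
\[
\|J\|_w:=\sum_{n\in\ZZ^d}w(|n|)\,\|J(n)\|<\infty\,,
\]
where $\|\cdot\|$ is the largest modulus of an entry. The \emph{energy} of an invariant measure $\mu$ is
\[
\cE_J(\mu):=\sum_{n\in\ZZ^d}\int\langle x(0),J(n)x(n)\rangle\dd\mu(x)\,.
\]
The minimizers of $\cE_J$ are the \emph{ground states} of $J$. They form the set $\cG(J)$. \exend
\end{definition}

In the lattice gas case, this covers all two-body energies, and $J(0)$ supplies the chemical potentials. Interactions of finite range are dense in $\cB_w$.

The energy is jointly continuous in $(J,\mu)$. Hence $\cG(J)$ is non-empty, and if $J_k\to J$ and $\mu_k\in\cG(J_k)$, then all limit points of $(\mu_k)$ lie in $\cG(J)$. By compactness,
\begin{equation}\label{eq:open}
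\{J\in\cB_w:\cG(J)\subseteq O\}\ \text{ is open for every open set $O$ of measures.}
\end{equation}

A \emph{ground state configuration} is an $x\in X$ such that
\begin{equation}\label{eq:gsc}
\sum_{m,n\in\ZZ^d}\bigl(\langle x'(m),J(n)x'(m+n)\rangle-\langle x(m),J(n)x(m+n)\rangle\bigr)\geq0
\end{equation}
whenever $x'$ differs from $x$ at finitely many sites. These configurations form a closed invariant set $\Omega_J$. It is non-empty, as it contains the limit points of minimizers on growing cubes. The next fact is classical, compare \cite{Sch}.

\begin{lemma}[Configurations versus measures]\label{lem:gsc}
Every invariant measure on $\Omega_J$ belongs to $\cG(J)$.
\end{lemma}
\begin{proof}
Let $x$ have an invariant law $\nu$ on $\Omega_J$, and let $\mu\in\cG(J)$. Obtain $x'$ by replacing $x$ on a cube $\Lambda$ with an independent sample of $\mu$. Since $J$ is summable, the expectation of the sum in \eqref{eq:gsc} is $|\Lambda|(\cE_J(\mu)-\cE_J(\nu))+o(|\Lambda|)$. Hence $\cE_J(\nu)\le\cE_J(\mu)$.
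\end{proof}

Fix scattering strengths, that is, an injective map $f:A\to\CC$. In the Ising case we take $f(a)=a$. Following \cite{Hof}, the \emph{diffraction} of $x\in X$ along a F\o lner sequence $(\Lambda_k)$ is the measure $\sigma$ on $\TT^d=\RR^d/\ZZ^d$ with
\begin{equation}\label{eq:diff}
\int e^{2\pi i\xi\cdot t}\dd\sigma(\xi)=\lim_{k\to\infty}\frac1{|\Lambda_k|}\sum_{n\in\Lambda_k}f(x(n+t))\,\overline{f(x(n))}\qquad(t\in\ZZ^d)\,,
\end{equation}
provided the limits exist. Its atoms are the \emph{Bragg peaks}. For invariant $\mu$ and $F\in L^2(\mu)$, the \emph{spectral measure} $\sigma_F$ is defined in the same way, with $\int (F\circ T_t)\,\overline F\dd\mu$ on the right. The diffraction of $\mu$ is $\sigma_F$ for $F(x)=f(x(0))$.

\section{Mean almost periods and periodic ground states}\label{sec:periods}

Here, we show that a penalty of order $1/N$ on the mean distance between a configuration and its translate by $N$ enforces exact periodicity. This is the origin of \eqref{S}.

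For an invariant measure $\mu$, set
\[
D_\mu(t):=\mu\{x:x(0)\neq x(t)\}\,.
\]
This function is even and subadditive in $t$. For $a,a'\in A$, the indicator of $a\ne a'$ equals $\kappa(1-\langle a,a'\rangle)$, with $\kappa=\frac12$ in the Ising case and $\kappa=1$ otherwise. So, for $t\ne0$, we have $D_\mu(t)=\cE_{\Delta_t}(\mu)$ for an interaction $\Delta_t$ supported in $\{0,t\}$ with $\|\Delta_t\|_w\leq2w(|t|)$.

For $N=(N_1,\dots,N_d)\in\NN^d$, let $B_N=\prod_i\{0,\dots,N_i-1\}$, and let $X_N$ be the finite set of configurations with periods $N_1\be_1,\dots,N_d\be_d$. The energy of a periodic configuration is that of the uniform measure on its orbit. Given $\mu$, we obtain an invariant measure $\mu^N$ on $X_N$ by repeating $x|_{B_N}$ periodically and averaging over translations.

We need the next lemma for other spin spaces as well. For any finite set $A$ and functions $\varphi_n:A\times A\to\RR$ with $\sum_n\|\varphi_n\|_\infty<\infty$, put
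\[
\cE_\varphi(\mu)=\sum_{n}\int\varphi_n(x(0),x(n))\dd\mu(x)\,,\qquad c(\varphi)=2\sum_n|n|\,\|\varphi_n\|_\infty\,.
\]
In particular, this defines $c(J)$ for $J\in\cB_w$.

\begin{lemma}[Cost of periodization]\label{lem:per}
If $c(\varphi)<\infty$, then
\[
|\cE_\varphi(\mu^N)-\cE_\varphi(\mu)|\leq c(\varphi)\sum_{i=1}^d\frac{D_\mu(N_i\be_i)}{N_i}\,.
\]
\end{lemma}
\begin{proof}
For $m\in B_N$ and $n\in\ZZ^d$, let $k_i=\lfloor(m_i+n_i)/N_i\rfloor$. The $n$-th term of $\cE_\varphi(\mu^N)$ is the average over $m$ of
\[
\int\varphi_n\Bigl(x(m),\,x\bigl(m+n-\textstyle\sum_ik_iN_i\be_i\bigr)\Bigr)\dd\mu(x)\,.
\]
This differs from the $n$-th term of $\cE_\varphi(\mu)$ by at most $2\|\varphi_n\|_\infty\sum_i|k_i|D_\mu(N_i\be_i)$. The average of $|k_i|$ over $m$ is $|n_i|/N_i$.
\end{proof}

\begin{coro}[Enforcing periods]\label{cor:lock}
Let $\lambda>c(J)$. Then, the ground states of $J+\lambda\sum_iN_i^{-1}\Delta_{N_i\be_i}$ are exactly the invariant measures on the set of minimizers of $\cE_J$ in $X_N$.
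\end{coro}
\begin{proof}
By Lemma~\ref{lem:per}, the energy of $\mu$ is at least
\[
\min_{X_N}\cE_J+(\lambda-c(J))\sum_iD_\mu(N_i\be_i)/N_i\,.
\]
The sum vanishes exactly when $\mu$ is carried by $X_N$, and then the energy is $\cE_J(\mu)$.
\end{proof}

The \emph{autocorrelation} of $u\in X_N$ is the matrix valued function
\[
\gamma_u(t)=\frac1{|B_N|}\sum_{m\in B_N}u(m)\,u(m+t)^{\mathsf T}\,.
\]

\begin{definition}[Crystalline interaction]
An interaction $J$ of finite range is called \emph{crystalline} if there are distinct odd primes $N_1,\dots,N_d$ and a non-empty translation invariant set $P\subseteq X_N$, with $P=-P$ in the Ising case, such that all $u\in P$ have the same autocorrelation and $\cG(J)$ is the set of all invariant measures on $P$. \exend
\end{definition}

\begin{prop}[Denseness of crystalline interactions]\label{prop:cryst}
If \eqref{S} holds, the crystalline interactions are dense in $\cB_w$.
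\end{prop}
\begin{proof}
Let $J_0$ have finite range, and put $\lambda=c(J_0)+1$. For large $n$, Bertrand's postulate gives odd primes $N_i\in(2^{-i}n,2^{1-i}n]$. The norm of $\lambda\sum_iN_i^{-1}\Delta_{N_i\be_i}$ is at most $2^{d+2}\lambda\,w(n)/n$, which is as small as we wish for suitable $n$.

If $u,u'\in X_N$ and $\gamma_u\neq\gamma_{u'}$, the equation $\cE_{J_0+J'}(u)=\cE_{J_0+J'}(u')$ defines an affine hyperplane in the space of interactions $J'$ supported in $B_N$. Choose $J'$ outside these finitely many hyperplanes, arbitrarily small and with $c(J_0+J')<\lambda$. By Corollary~\ref{cor:lock}, the interaction $J_0+J'+\lambda\sum_iN_i^{-1}\Delta_{N_i\be_i}$ is crystalline.
\end{proof}

\section{Fields of homometric configurations: prescribing phases by pair energies}\label{sec:fields}

Throughout this section, $N$ and $P$ come from a crystalline interaction. We treat the elements of $P$ as new spins and study which arrangements of them can be enforced by pair couplings.

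\subsection{Phases and exposed sets}
The group $H=\prod_i\ZZ/N_i\ZZ$ is cyclic of odd order $h=|B_N|$, with generator $\mathbf 1=(1,\dots,1)$. The Fourier--Bohr coefficients of $u\in P$ are the vectors
\[
\widehat u(\chi)=\frac1h\sum_{m\in H}\overline{\chi(m)}\,u(m)\in\CC^q\qquad(\chi\in\widehat H)\,.
\]
Since $\gamma_u(t)=\sum_\chi\overline{\widehat u(\chi)}\,\widehat u(\chi)^{\mathsf T}\chi(t)$ does not depend on $u$, the vectors $\widehat u(\chi)$, $u\in P$, agree up to factors of modulus one.

Fix $u_0\in P$, and let $\Xi$ be the set of $\chi$ with $\widehat{u_0}(\chi)\neq0$. In the lattice gas case, we remove the trivial character from $\Xi$; its coefficient has non-negative entries and so does not depend on $u$. Define the \emph{phases} $z_\chi(u)$ by
\[
\widehat u(\chi)=z_\chi(u)\,\widehat{u_0}(\chi)\qquad(\chi\in\Xi)\,.
\]
Then $|z_\chi(u)|=1$, and $z=(z_\chi)_{\chi\in\Xi}$ is injective on $P$.

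Let $\tau u=T_{\mathbf 1}u$ in the lattice gas case and $\tau u=-T_{\mathbf 1}u$ in the Ising case. Then $\tau$ permutes $P$, the map $\tau^{2h}$ is the identity, and
\begin{equation}\label{eq:omega}
z_\chi(\tau u)=\omega_\chi z_\chi(u)\quad\text{with}\quad\omega_\chi\neq1\qquad(\chi\in\Xi)\,.
\end{equation}
Indeed, $\omega_\chi=\chi(\mathbf 1)$ with non-trivial $\chi$ in the first case, and $\omega_\chi=-\chi(\mathbf 1)$ with $h$ odd in the second. Let $\rho(u,u')$ be the proportion of $m\in H$ with $u(m)\neq u'(m)$. It is $\tau$-invariant, and $1/h\le\rho(u,u')\le1$ for $u\neq u'$.

\begin{definition}[Pair energies and exposed sets]
A \emph{pair form} is a function on $P\times P$ which, up to an additive constant, is given by
\begin{equation}\label{eq:form}
\varphi(u,u')=\frac1h\sum_{m\in H}\sum_{t\in B_N}\langle u(m),K(t)\,u'(m+t)\rangle
\end{equation}
with real matrices $K(t)$. Let $\Gamma$ be a finite Abelian group. A \emph{pair energy} on the set of \emph{fields} $Y:\Gamma\to P$ is a function
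\[
E(Y)=\frac1{|\Gamma|}\sum_{k,j\in\Gamma}\varphi_j(Y(k),Y(k+j))
\]
with pair forms $\varphi_j$. A set of fields is \emph{exposed} if it is the set of all minimizers of a pair energy. \exend
\end{definition}

The functions $\rho(u,u')$ and $\rho(\tau u,u')$ are pair forms. So is $\re\bigl(c\,\overline{z_\chi(u)}\,z_\chi(u')\bigr)$ for $c\in\CC$ and $\chi\in\Xi$, by Fourier inversion in
\[
\frac1h\sum_{m\in H}\langle u(m),u'(m+t)\rangle=\sum_{\chi\in\widehat H}\overline{\widehat u(\chi)}^{\mathsf T}\,\widehat{u'}(\chi)\,\chi(t)\,.
\]

\begin{remark}[Successive minimization]\label{rem:lex}
If $\cS$ is exposed by $E$ and $E'$ is another pair energy, then the set of minimizers of $E'$ in $\cS$ is exposed by $E+\varepsilon E'$ for small $\varepsilon>0$, as there are only finitely many fields. \exend
\end{remark}

The aim of this section is the following result. Distances between probability measures on a finite set are taken in $\ell^1$.

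\begin{theorem}[Enforcing independence]\label{thm:fields}
For every $\eta>0$, there exist a finite cyclic group $\Gamma$, an element $j_0\in\Gamma$, a non-empty set $P'\subseteq P$ and an exposed set $\cS$ of fields on $\Gamma$ with the following property. For every $Y\in\cS$ and uniformly distributed $k\in\Gamma$, the law of $(Y(k),Y(k+j_0))$ is within $\eta$ of the uniform law on $P'\times P'$.
\end{theorem}

It is essential that $P'$ is the same for all $Y\in\cS$. If $\Xi$ is empty, then $P$ is a single point and there is nothing to prove. So, we assume $\Xi\neq\varnothing$ for the rest of the section.

\subsection{Twisted rows and their walls}
Define $R_0=1$, $R_{i+1}=h(R_i+1)$ and $W=R_{h^2+1}$. Note that $W$ depends only on $h$. Let $L>4W$ be an integer.

A \emph{row} is a map $y:\ZZ\to P$ with $y(k+L)=\tau y(k)$ for all $k$. Rows have period $2hL$. A \emph{jump} of $y$ is a $k$ with $y(k)\neq y(k+1)$, a \emph{run} is a maximal interval on which $y$ is constant, and the \emph{cost} of $y$ is $\sum_{k=0}^{L-1}\rho(y(k),y(k+1))$. The row $k\mapsto\tau^{\lfloor k/L\rfloor}u_0$ has cost at most one. Hence, a row of minimal cost has at most $h$ jumps modulo $L$.

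For rows $y,y'$ and $\chi\in\Xi$, set
\[
\delta^y_\chi(k)=z_\chi(y(k+1))-z_\chi(y(k))\,,\qquad
b_\chi^{y,y'}(t)=\sum_{k\bmod L}\overline{\delta^y_\chi(k)}\,\delta^{y'}_\chi(k+t)\,,
\]
and $a_\chi^y=b_\chi^{y,y}$. The summand is $L$-periodic in $k$. Each of the three functions is multiplied by $\omega_\chi$ when its argument increases by $L$. By \eqref{eq:omega}, we have
\begin{equation}\label{eq:total}
\sum_{k=p}^{p+L-1}\delta^y_\chi(k)=(\omega_\chi-1)\,z_\chi(y(p))\neq0\qquad(p\in\ZZ)\,.
\end{equation}

We now select a set of rows. Start with all rows of minimal cost. Go through $j=0,1,2,\dots$ and, for each $j$, through $\chi\in\Xi$. At each step, choose a value $\alpha_\chi(j)$ of maximal modulus among the values $a^y_\chi(j)$ of the remaining rows, and keep the rows with this value. Equivalently, keep those that maximize $\re\bigl(\overline{\alpha_\chi(j)}\,a_\chi^y(j)\bigr)$. If $\alpha_\chi(j)=0$, no row is discarded.

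As there are finitely many rows, one of them survives all steps. It has at most $h$ jumps modulo $L$, so the $j$ with $\alpha_\chi(j)\ne0$ for some $\chi$ lie in at most $h^2$ classes modulo $L$. Thus, one of the intervals $(R_i,R_{i+1}]$, $0\le i\le h^2$, contains no such $j$. Let $R$ be its left endpoint, and let $\cR$ be the set of rows that remain after the steps with $j\leq R$. This set is shift invariant, and
\begin{equation}\label{eq:gap}
a^y_\chi(j)=0\qquad\text{for all } y\in\cR,\ \chi\in\Xi \text{ and } R<j\leq h(R+1)\,.
\end{equation}
Note that $h(R+1)\le W$. A run is called \emph{long} if it has more than $R$ points. We let $P'$ be the set of all values that rows in $\cR$ take on long runs. It is non-empty because $L>hR$.

\begin{lemma}[Each phase has a single wall]\label{lem:wall}
\phantom{X}
\begin{itemize}
\item[(a)] For $y\in\cR$ and $\chi\in\Xi$, there is an integer $p$, unique modulo $L$, with $\delta_\chi^y(p)\neq0$ and $\supp\delta^y_\chi\subseteq[p,p+R]+L\ZZ$. We call $p$ a \emph{$\chi$-wall} of $y$.
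\item[(b)] The function $a_\chi:=a^y_\chi$ does not depend on $y\in\cR$.
\item[(c)] For each $u\in P'$, there is a row $y_u\in\cR$ whose jumps lie in $[0,W]+L\ZZ$ and which has, for every $\chi\in\Xi$, a $\chi$-wall $p\in[0,W]$ with $z_\chi(y_u(p))=z_\chi(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $y\in\cR$ and a long run of $y$, with value $u$. After a shift, this run ends at $0$. In each period, shorten all other long runs to $R+1$ points and lengthen the chosen one accordingly. This gives a row $\widetilde y$ with $\widetilde y(0)=u$ whose jumps lie in $[0,h(R+1)]+L\ZZ$. The cost is unchanged. So is $a_\chi^y(j)$ for $0\le j\leq R$, since two jumps at distance at most $R$ have no long run between them, in either row. Hence $\widetilde y\in\cR$.

Let $k_1$ and $k_2$ be the first and last points of $\supp\delta^{\widetilde y}_\chi$ in $[0,h(R+1)]$. As $L>2W$,
\[
a_\chi^{\widetilde y}(k_2-k_1)=\overline{\delta_\chi^{\widetilde y}(k_1)}\,\delta_\chi^{\widetilde y}(k_2)\neq0\,.
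\]
By \eqref{eq:gap}, we get $k_2-k_1\leq R$. So, no long run lies between these jumps, and the corresponding jumps of $y$ have the same distance. This gives (a), with uniqueness following from $L>2R$. It also gives (c), with $y_u=\widetilde y$ and $p=k_1$.

By (a), the function $a_\chi^y$ vanishes outside $[-R,R]+L\ZZ$. Since $a^y_\chi(-j)=\overline{a^y_\chi(j)}$, it is determined by its values $\alpha_\chi(0),\dots,\alpha_\chi(R)$. This is (b).
\end{proof}

For functions on $\ZZ$ that are multiplied by $\omega_\chi$ under the shift by $L$, we use the inner product $(b,b')=\sum_{t\bmod L}\overline{b(t)}\,b'(t)$ and its norm.

\begin{lemma}[What a cross-correlation determines]\label{lem:cross}
Let $y,y'\in\cR$ have $\chi$-walls $p,p'$, and let $b=b_\chi^{y,y'}$.
\begin{itemize}
\item[(a)] $\|b\|=\|a_\chi\|>0$.
\item[(b)] $\supp b\subseteq p'-p+[-R,R]+L\ZZ$, and $b$ determines $p'-p$ modulo $L$.
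\item[(c)] $\sum_{|t|\leq R}b(p'-p+t)=|\omega_\chi-1|^2\,\overline{z_\chi(y(p))}\,z_\chi(y'(p'))$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Expanding the square gives $\|b\|^2=(a_\chi^y,a_\chi^{y'})$, and $a_\chi(0)>0$.

(b) Let $r$ be the largest $j\in[0,R]$ with $a_\chi(j)\neq0$. For any row in $\cR$ with $\chi$-wall $p$, the last point of $\supp\delta_\chi$ in $[p,p+R]$ is $p+r$. Hence $b$ is supported in $p'-p+[-r,r]+L\ZZ$ and does not vanish at $p'-p\pm r$. Since $L>4r$, this determines $p'-p$ modulo $L$.

(c) The sum factorizes, and \eqref{eq:total} applies to both factors.
\end{proof}

\subsection{Walls as labels}
For a prime $Q$, a \emph{motion} of $\ZZ/Q\ZZ$ is a map $l\mapsto\pm l+a$.

\begin{lemma}[Pseudo-random words]\label{lem:random}
Let $C$ be a non-empty finite set, $r\in\NN$ and $\eta>0$. For every sufficiently large prime $Q$, there is a map $Z:\ZZ/Q\ZZ\to C$ with the following property. For every set $\Theta$ of at most $r$ motions and uniformly distributed $l$, the law of $(Z(\theta(l)))_{\theta\in\Theta}$ charges every point of $C^\Theta$ and is within $\eta$ of the uniform law.
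\end{lemma}
\begin{proof}
Choose the values of $Z$ independently and uniformly. Two distinct motions agree in at most one point. So, the frequency of a given element of $C^\Theta$ has expectation within $r^2/Q$ of $|C|^{-|\Theta|}$. Changing one value of $Z$ changes this frequency by at most $r/Q$. By the bounded differences inequality \cite{McD}, it deviates from its expectation by more than $\varepsilon$ with probability at most $2\exp(-2\varepsilon^2Q/r^2)$. There are only $O(Q^r)$ frequencies to consider.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Choose a prime $Q>2h$ so large that Lemma~\ref{lem:random} applies to every non-empty subset of $P$, with $r=2h$ and $\eta/2$. In particular, $Q\geq7$. Put
\[
s_i=10^{i+1}W\quad(0\le i<Q)\,,\qquad S=s_{Q-1}+W\,,
\]
and read the index of $s_i$ modulo $Q$. Take $L>100S$, not divisible by $Q$, with
\begin{equation}\label{eq:L}
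h(S+W+1)+QhW<\eta L/4\,.
\end{equation}
Let $\cR$ and $P'$ be constructed as above for this $L$, and let $Z:\ZZ/Q\ZZ\to P'$ be given by Lemma~\ref{lem:random}. The choice of the $s_i$ has the following consequence.
\begin{itemize}
\item[$(*)$] If the integers $n_i$ satisfy $\sum_i|n_i|\leq8$, and $\sum_in_is_i$ is congruent modulo $L$ to a number of modulus at most $4W$, then all $n_i$ vanish.
\end{itemize}
Indeed, otherwise the sum has modulus between $10W$ and $8S$.

The group $\Gamma=\ZZ/2hL\ZZ\times\ZZ/Q\ZZ$ is cyclic. We set $j_0=(0,1)$ and write $Y_l=Y(\cdot,l)$ for a field $Y$. The rest of the proof has three steps.

\smallskip
\noindent\underline{Step 1:} The exposed set.

Minimizing $\sum_{k,l}\rho(\tau Y_l(k),Y_l(k+L))$ forces every $Y_l$ to be a row. Next, minimize the total cost of the rows, and then carry out the selection steps with $j\le R$, summing each functional over $l$. On fields of rows, all these functionals are given by pair energies, and they do not couple different rows. By Remark~\ref{rem:lex}, the set $\cS_0$ of all fields with $Y_l\in\cR$ for every $l$ is exposed.

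Define $Y^*\in\cS_0$ by $Y^*_l(k)=y_{Z(l)}(k-s_l)$, with $y_u$ as in Lemma~\ref{lem:wall}(c). For $\chi\in\Xi$, $i\in\ZZ/Q\ZZ$ and $j\in\{1,2,3\}$, put
\[
b_{\chi,i,j}=b_\chi^{Y^*_i,Y^*_{i+j}}\,.
\]
This function is supported in $s_{i+j}-s_i+[-W,W]+L\ZZ$. Fix $\chi$ and $j$, and let $y,y'\in\cR$. By $(*)$ and Lemma~\ref{lem:cross}(b), the support of $b^{y,y'}_\chi$ meets that of $b_{\chi,i,j}$ for at most one $i$. So, Lemma~\ref{lem:cross}(a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:match}
\sum_{i}\re\,(b_{\chi,i,j},b_\chi^{y,y'})\leq\|a_\chi\|^2\,,
\end{equation}
with equality if and only if $b_\chi^{y,y'}=b_{\chi,i,j}$ for some $i$.

Insert $(y,y')=(Y_l,Y_{l+j})$ on the left of \eqref{eq:match}, and sum over $l$, $\chi$ and $j$. On $\cS_0$, this is a pair energy. Let $\cS$ be its set of maximizers in $\cS_0$, which is exposed. The field $Y^*$ gives equality in every term. Hence, for every $Y\in\cS$,
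\begin{equation}\label{eq:forced}
\text{for all $\chi$, $l$ and $j\in\{1,2,3\}$, there is an $i$ with }\ b_\chi^{Y_l,Y_{l+j}}=b_{\chi,i,j}\,.
\end{equation}

\smallskip
\noindent\underline{Step 2:} Each phase follows the word $Z$.

Fix $Y\in\cS$ and $\chi\in\Xi$. By Lemma~\ref{lem:wall}(c), the row $Y_i^*$ has a $\chi$-wall $p_i^*\in s_i+[0,W]$, at which its phase is $z_\chi(Z(i))$. For $l\in\ZZ$, let $i_l$ be the index given by \eqref{eq:forced} for $j=1$. By Lemma~\ref{lem:cross}(b) and (c), we can choose $\chi$-walls $p_l$ of $Y_l$ such that, with $\zeta_l=z_\chi(Y_l(p_l))$,
\begin{equation}\label{eq:step}
p_{l+1}-p_l=p^*_{i_l+1}-p^*_{i_l}\qquad\text{and}\qquad
\frac{\zeta_{l+1}}{\zeta_l}=\frac{z_\chi(Z(i_l+1))}{z_\chi(Z(i_l))}\,.
\end{equation}
For $j\in\{2,3\}$, \eqref{eq:forced} gives an $i$ with $p_{l+j}-p_l\equiv p^*_{i+j}-p^*_i$ modulo $L$. Therefore
\[
\sum_{m=0}^{j-1}(s_{i_{l+m}+1}-s_{i_{l+m}})-(s_{i+j}-s_i)
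\]
is congruent to a number of modulus at most $4W$. By $(*)$, it vanishes as a formal combination of the symbols $s_0,\dots,s_{Q-1}$. Any non-trivial relation among the $Q$ formal differences $s_{i+1}-s_i$ involves all of them, while at most six occur here. So, $(i_l,\dots,i_{l+j-1})$ is a permutation of $(i,\dots,i+j-1)$.

For $j=2$ this says $i_{l+1}=i_l\pm1$, and for $j=3$ it gives $i_{l+2}\neq i_l$. Thus $i_l=i_0+\epsilon_\chi l$ for all $l$, with a sign $\epsilon_\chi$. Define the motion $\theta_\chi$ by $\theta_\chi(l)=i_0+l$ if $\epsilon_\chi=1$, and by $\theta_\chi(l)=i_0+1-l$ if $\epsilon_\chi=-1$. Then \eqref{eq:step} shows that
\[
p_l-\epsilon_\chi\,p^*_{\theta_\chi(l)}\qquad\text{and}\qquad\zeta_l\;z_\chi\bigl(Z(\theta_\chi(l))\bigr)^{-\epsilon_\chi}
\]
do not depend on $l$. In particular, all $p_l$ lie in one interval $[p,p+S]$. Moreover, $z_\chi(Y_l(k+mL))=\omega_\chi^m\zeta_l$ whenever $p_l-L+R<k\leq p_l$. Hence, for each $k\notin[p,p+S+W]+L\ZZ$, there is a number $c_\chi(k)$ of modulus one with
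\begin{equation}\label{eq:follow}
z_\chi(Y_l(k))=c_\chi(k)\;z_\chi\bigl(Z(\theta_\chi(l))\bigr)^{\epsilon_\chi}\qquad\text{for all } l\,.
\end{equation}

\smallskip
\noindent\underline{Step 3:} Counting.

Different characters may follow different motions. We show that this does no harm. Call $k$ \emph{good} if \eqref{eq:follow} holds for all $\chi$ and $k$ lies in a long run of each row $Y_l$. By \eqref{eq:L}, the proportion of $k$ that are not good is less than $\eta/4$. Fix a good $k$ and put $V(l)=Y_l(k)$. Then $V(l)\in P'$ for all $l$.

Let $\Theta=\{\theta_\chi:\chi\in\Xi\}$. For $\theta\in\Theta$, let $\pi_\theta(u)$ be the tuple of those phases $z_\chi(u)$ for which $\theta_\chi=\theta$. Then $z(P')$ is contained in the finite set $\Pi=\prod_{\theta}\pi_\theta(P')$. By \eqref{eq:follow},
\begin{equation}\label{eq:Phi}
z(V(l))=\Phi\Bigl(\bigl(\pi_\theta(Z(\theta(l)))\bigr)_{\theta\in\Theta}\Bigr)\,,
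\end{equation}
where $\Phi$ is the injective map that acts by $\zeta\mapsto c_\chi(k)\zeta^{\epsilon_\chi}$ in the coordinate $\chi$. As $l$ varies, $(Z(\theta(l)))_\theta$ takes every value in $(P')^\Theta$. Therefore
\[
\Phi(\Pi)\subseteq z(P')\subseteq\Pi\,,
\]
and the three sets are equal by cardinality. In particular, if $U$ is uniform on $P'$, the variables $\pi_\theta(U)$, $\theta\in\Theta$, are independent and uniform.

Put $\theta^+(l)=\theta(l+1)$ and $\Theta'=\Theta\cup\{\theta^+:\theta\in\Theta\}$. By \eqref{eq:Phi}, the pair $(V(l),V(l+1))$ is a fixed function of $(Z(\vartheta(l)))_{\vartheta\in\Theta'}$. The law of this tuple is within $\eta/2$ of that of independent uniform variables $(U_\vartheta)_{\vartheta\in\Theta'}$. By the preceding paragraph, all the variables $\pi_\theta(U_\vartheta)$ with $(\theta,\vartheta)\in\Theta\times\Theta'$ are independent and uniform. Since $\theta^+\neq\theta$, the tuples $(\pi_\theta(U_\theta))_\theta$ and $(\pi_\theta(U_{\theta^+}))_\theta$ are independent and uniform on $\Pi$.

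It follows that, for every good $k$, the law of $(Y_l(k),Y_{l+1}(k))$ is within $\eta/2$ of the uniform law on $P'\times P'$. Averaging over $k$ finishes the proof.
\end{proof}

\section{From fields back to the lattice}\label{sec:transfer}

We now realize the fields of Section~\ref{sec:fields} as stacks of thick slabs. Slabs of thickness $M$ cost an energy of order $1/M$. Under \eqref{S}, a perturbation of small norm can outweigh this.

For $k\in\NN$, $t\in\ZZ^d$ and a probability measure $\mathfrak m$ on $X$, let $O(k,t,\mathfrak m)$ be the open set of invariant measures $\mu$ with
\begin{equation}\label{eq:O}
\bigl|\mu(C\cap T_t^{-1}C')-\mathfrak m(C)\,\mathfrak m(C')\bigr|<1/k
\end{equation}
for all sets $C,C'\subseteq X$ that depend only on the coordinates in $[-k,k]^d$.

\begin{theorem}[Perturbing a crystalline interaction]\label{thm:perturb}
Assume \eqref{S}. Let $J$ be crystalline, $k\in\NN$ and $v\in\ZZ^d\setminus\{0\}$. Then, every neighborhood of $J$ in $\cB_w$ contains a $J'$ with $\cG(J')\subseteq O(k,t,\mathfrak m)$ for some $t\in\ZZ v$ and some $\mathfrak m$.
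\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:fields} with $\eta=1/(2k)$, and let $\mathfrak m$ be the uniform measure on $P'$. Identify $\Gamma$ with $\ZZ/g\ZZ$, fields with $g$-periodic sequences, and $j_0$ with an integer. Let $\cS$ be exposed by the pair energy $E$ with forms $\varphi_0,\dots,\varphi_{g-1}$. Add the form $\varphi_g=\lambda\rho$ and consider
\[
\cE_\varphi(\nu)=\sum_{j=0}^g\int\varphi_j(Y(0),Y(j))\dd\nu(Y)
\]
for invariant measures $\nu$ on $P^\ZZ$. The last term is at least $\lambda D_\nu(g)/h$ and vanishes on $g$-periodic sequences. So, for large $\lambda$, Lemma~\ref{lem:per} with spin space $P$ shows that the minimizers of $\cE_\varphi$ are exactly the invariant measures on $\cS$. After dropping constants, each $\varphi_j$ is given by \eqref{eq:form} with matrices $K_j(t)$. Let $E_0$ be the minimum of the resulting $\cE_\varphi$.

For $M\in h\NN$, define the interaction $I_M$ by
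\[
I_M(n)=\sum_{\substack{0\le j\le g,\ t\in B_N\\ jMv+t=n}}K_j(t)\,.
\]
Its norm is $O(w(C_0M))$, where $C_0=g|v|+1$. By \eqref{S} and the monotonicity of $w$, we can let $M$ tend to infinity along a sequence with $w(C_0M)/M\to0$. Put
\[
\varepsilon_M=\bigl(M\,w(C_0M)\bigr)^{-1/2}\qquad\text{and}\qquad J_M=J+\varepsilon_MI_M\,.
\]
Then $J_M\to J$ in $\cB_w$, while $M\varepsilon_M\to\infty$.

To bound the ground state energy of $J_M$, choose $Y\in\cS$ and an index $i$ with $v_i\neq0$. Consider the periodic configuration
\[
x_M(n)=Y\bigl(\lfloor n_i/(Mv_i)\rfloor\bigr)(n)\,.
\]
It consists of slabs of thickness $M|v_i|$, each filled with an element of $P$. Translation by $Mv$ moves each slab to the next one and fixes all elements of $P$. The sites within a bounded distance of a slab boundary have density $O(1/M)$. As $J$ has finite range and all elements of $P$ have minimal $J$-energy, we obtain
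\[
\cE_J(x_M)=\min\cE_J+O(1/M)\qquad\text{and}\qquad\cE_{I_M}(x_M)=E_0+O(1/M)\,.
\]
Hence, any choice of $\mu_M\in\cG(J_M)$ satisfies
\begin{equation}\label{eq:upper}
\cE_{I_M}(\mu_M)\leq E_0+O\bigl(1/(M\varepsilon_M)\bigr)\,.
\end{equation}

Let $\nu_M$ be the law of $(T_{jMv}x)_{j\in\ZZ}\in X^\ZZ$ under $\mu_M$, and let $\nu$ be a limit point of $(\nu_M)$. Then $\nu$ is invariant under the shift in $j$ and under simultaneous translation of all components. Its marginals belong to $\cG(J)$, so $\nu$ is carried by $P^\ZZ$. We have $\cE_{I_M}(\mu_M)=\int\Psi\dd\nu_M$ for the continuous function
\[
\Psi\bigl((x^{(j)})_j\bigr)=\sum_{j=0}^g\sum_{t\in B_N}\langle x^{(0)}(0),K_j(t)\,x^{(j)}(t)\rangle\,.
\]
Averaging over simultaneous translations gives $\int\Psi\dd\nu=\cE_\varphi(\nu)$. By \eqref{eq:upper}, the measure $\nu$ minimizes $\cE_\varphi$. It is therefore a convex combination of uniform measures on orbits in $\cS$. By Theorem~\ref{thm:fields}, the joint law of its components $0$ and $j_0$ is within $1/(2k)$ of $\mathfrak m\otimes\mathfrak m$.

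This holds for every choice of the $\mu_M$ and every limit point. Since \eqref{eq:O} involves finitely many clopen sets, we get $\cG(J_M)\subseteq O(k,j_0Mv,\mathfrak m)$ for all large $M$ in our sequence.
\end{proof}

\section{Generic ground states and their diffraction}\label{sec:generic}

In this section, we answer Questions 1 and 2. A translation $T_v$ is \emph{weakly mixing} for $\mu$ if its only eigenfunctions in $L^2(\mu)$ are the constants.

\begin{theorem}[Generic ground states]\label{thm:main}
Assume \eqref{S}. Then, there is a dense $G_\delta$ set $\mathcal U\subseteq\cB_w$ such that the following hold for all $J\in\mathcal U$.
\begin{itemize}
\item[(a)] $J$ has exactly one ground state $\mu_J$.
\item[(b)] For every $v\neq0$, the translation $T_v$ is weakly mixing for $\mu_J$.
\item[(c)] For infinitely many $n\in\NN$, one has $D_{\mu_J}(n\be_i)<e^{-n}$ for $i=1,\dots,d$.
\item[(d)] All spectral measures of $\mu_J$ are carried by one set of Hausdorff dimension zero.
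\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal U_{k,v}$ be the set of $J$ with $\cG(J)\subseteq O(k,t,\mathfrak m)$ for some $t\in\ZZ v$ and some $\mathfrak m$. It is open by \eqref{eq:open}, and dense by Proposition~\ref{prop:cryst} and Theorem~\ref{thm:perturb}.

Let $\mathcal V_k$ be the set of $J$ for which there is an $n\geq k$ with $D_\mu(n\be_i)<e^{-n}$ for all $i$ and all $\mu\in\cG(J)$. It is open by \eqref{eq:open}. It is dense by \eqref{S} and Corollary~\ref{cor:lock}, applied to interactions of finite range with $N=(n,\dots,n)$. By Baire's theorem, the intersection $\mathcal U$ of all these sets is a dense $G_\delta$ set. Let $J\in\mathcal U$. Then (c) holds by construction.

(a) Taking $C'=X$ in \eqref{eq:O}, we see that two ground states differ by less than $2/k$ on every set that depends only on $[-k,k]^d$. As $k$ is arbitrary, they agree.

(b) By \eqref{eq:O}, there are $t_k\in\ZZ v$ with
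\[
|\mu_J(C\cap T_{t_k}^{-1}C')-\mu_J(C)\,\mu_J(C')|<3/k
\]
for all $C,C'$ that depend only on $[-k,k]^d$. By approximation, $\int(F\circ T_{t_k})\overline F\dd\mu_J\to0$ for all $F\in L^2(\mu_J)$ of mean zero. If such an $F$ is an eigenfunction of $T_v$, the integral has modulus $\|F\|^2$, and so $F=0$.

(d) Let $\mathcal L_n$ be the set of $\xi\in\TT^d$ with $\operatorname{dist}(n\xi_i,\ZZ)\leq e^{-n/4}$ for all $i$. Let $\mathcal L$ consist of the points that lie in $\mathcal L_n$ for all but finitely many of the $n$ from (c). Each $\mathcal L_n$ is covered by $n^d$ cubes of side $2e^{-n/4}$, so $\mathcal L$ has Hausdorff dimension zero. If $F$ depends on finitely many coordinates and $n$ is as in (c), then
\[
\int|1-e^{2\pi in\xi_j}|^2\dd\sigma_F(\xi)=\|F\circ T_{n\be_j}-F\|^2=O(e^{-n})\qquad(1\le j\le d)\,.
\]
Thus $\sigma_F(\TT^d\setminus\mathcal L_n)=O(e^{-n/2})$, and $\sigma_F$ is carried by $\mathcal L$ by the Borel--Cantelli lemma. The $F$ with this property form a closed subspace of $L^2(\mu_J)$, which gives (d).
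\end{proof}

By (c), the state $\mu_J$ is rigid, and so has long range order unless it is trivial. The nature of this order can be seen in each single configuration. Recall that $x\in X$ is \emph{mean almost periodic} along a F\o lner sequence if, for every $\varepsilon>0$, the set of $t$ for which $\{n:x(n+t)\neq x(n)\}$ has upper density below $\varepsilon$ is relatively dense.

\begin{theorem}[Generic diffraction]\label{thm:diff}
Assume \eqref{S}, and let $J\in\mathcal U$. Then, the diffraction of every $x\in\Omega_J$ exists along every F\o lner sequence and equals
\[
|\beta|^2\,\delta_0+\sigma_{\mathsf{sc}}\,,\qquad\text{where }\ \beta=\int f(x(0))\dd\mu_J(x)\,.
\]
Here, $\sigma_{\mathsf{sc}}$ depends only on $J$ and $f$, and the following hold.
\begin{itemize}
\item[(a)] The measure $\sigma_{\mathsf{sc}}$ is carried by a set of Hausdorff dimension zero. It vanishes on each set $\{\xi:\xi\cdot v=c\}$ with $v\in\ZZ^d\setminus\{0\}$ and $c\in\RR/\ZZ$. In particular, it has no atoms.
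\item[(b)] One has $\sigma_{\mathsf{sc}}\neq0$ unless $\mu_J$ is the point mass at a constant configuration. In the Ising case, $\beta=0$ and $\sigma_{\mathsf{sc}}$ has mass one.
\item[(c)] If $\sigma_{\mathsf{sc}}\ne0$, no ground state configuration is mean almost periodic.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gsc}, the only invariant measure on $\Omega_J$ is $\mu_J$. So, the averages in \eqref{eq:diff} converge for every $x\in\Omega_J$, and the diffraction is $\sigma_F$ for $F(x)=f(x(0))$. We have $\sigma_F=|\beta|^2\delta_0+\sigma_{F-\beta}$, and set $\sigma_{\mathsf{sc}}=\sigma_{F-\beta}$.

Positive mass on $\{\xi\cdot v=c\}$ would give an eigenfunction of $T_v$ of mean zero. Hence (a) follows from Theorem~\ref{thm:main}. The mass of $\sigma_{\mathsf{sc}}$ is the variance of $F$, which vanishes only if $x(0)$ is almost surely constant. In the Ising case, uniqueness makes $\mu_J$ invariant under $x\mapsto-x$. This gives (b).

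Finally, a translation bounded measure whose autocorrelation exists along an averaging sequence is mean almost periodic along it if and only if its diffraction is pure point \cite{LSS}. Applied to $\sum_nf(x(n))\delta_n$, this gives (c).
\end{proof}

\begin{remark}
In the lattice gas case, both alternatives in (b) occur. A dominant chemical potential gives a constant ground state on an open set of interactions. On the other hand, no constant configuration has minimal energy for any $J$ near $-\Delta_{\be_1}$. \exend
\end{remark}

\section{Necessity of the decay condition}\label{sec:sharp}

It remains to answer Question 3. If \eqref{S} fails, then $c(J)$ is bounded by a multiple of $\|J\|_w$, and the hypothesis of Corollary~\ref{cor:lock} becomes an open condition.

\begin{theorem}[Characterization of the weights]\label{thm:sharp}
For every $d\geq1$, the following assertions are equivalent:
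\begin{itemize}
\item[(i)] The weight $w$ satisfies \eqref{S}.
\item[(ii)] A generic $J\in\cB_w$ has a unique ground state, and all non-zero translations are weakly mixing for it.
\item[(iii)] The interactions that have a ground state without Bragg peaks away from the origin are dense in $\cB_w$.
\end{itemize}
If these assertions fail and $d=1$, there is an open and dense set of $J\in\cB_w$ for each of which all ground states are carried by one finite set of periodic configurations.
\end{theorem}
\begin{proof}
(i)$\Longrightarrow$(ii): This is Theorem~\ref{thm:main}.

\smallskip
\noindent(ii)$\Longrightarrow$(iii): A Bragg peak away from the origin gives a non-constant eigenfunction.

\smallskip
\noindent(iii)$\Longrightarrow$(i): Assume that \eqref{S} fails. Put $J_0=-\Delta_{\be_1}$ and take $\lambda>c(J_0)$. For all small $J'\in\cB_w$, we still have $c(J_0+J')<\lambda$. By Corollary~\ref{cor:lock}, the ground states of $J_0+J'+\frac\lambda2\sum_i\Delta_{2\be_i}$ are carried by the minimizers of $\cE_{J_0+J'}$ in $X_{(2,\dots,2)}$. Constant configurations have $J_0$-energy $0$, while those that alternate in direction $\be_1$ have $J_0$-energy $-1$. So, for $\|J'\|_w<\frac12$, no minimizer is constant. The diffraction of every ground state is then carried by $\{0,\frac12\}^d$ but not by the origin. This contradicts (iii).

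\smallskip
For the last statement, let $d=1$ and let $J_0$ be any interaction of finite range. Such an interaction has a periodic ground state \cite{RS}, say of period $N$. Given $\varepsilon>0$, choose $\vartheta\in(0,1)$ with $\vartheta\,c(J_0)<\varepsilon N$, and write
\[
J_0+\varepsilon\Delta_N+J'=(1-\vartheta)J_0+(\vartheta J_0+J'+\varepsilon\Delta_N)\,.
\]
For all small $J'$, Corollary~\ref{cor:lock} shows that the ground states of the second summand are carried by the minimizers of $\cE_{\vartheta J_0+J'}$ in $X_N$. As $X_N$ is finite, for small $J'$ these also minimize $\cE_{J_0}$ in $X_N$, and hence among all invariant measures. So, the two summands have a common ground state. Every ground state of the sum then minimizes both, and is carried by $X_N$. This holds on a neighborhood of $J_0+\varepsilon\Delta_N$, and these interactions are dense.
\end{proof}

\begin{remark}
For $w(n)=(1+n)^\alpha$, the transition is at $\alpha=1$. For $d\geq2$ and $\alpha\geq1$, we obtain an open set of interactions with periodic ground states, but make no claim about generic ones. All our results concern zero temperature. \exend
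\end{remark}

\end{document}
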